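\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainprop}[maintheorem]{Proposition}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\bl}[2]{\langle #1,#2\rangle}
\newcommand{\arr}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}

\title[Exceptional matrices of surface type]{On the mutation classes of exceptional matrices of surface type in arbitrary length}
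\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
De Thanhoffer de Volcsey and Van den Bergh listed, up to mutation and without repetition, the Gram matrices which satisfy the numerical conditions for a full exceptional collection of length 4 on a surface. We solve the corresponding problem in every length. We do not need the Serre automorphism $s$ to be unipotent, only that $\rk(s-1)\le 2$.

The mutation classes are described by planar diagrams modulo one local move, and all coincidences between numerical blowups follow from two relations. For each length and each trace of $s$ this gives a computable list, without repetitions, made up of finitely many families. We write the list out for unipotent $s$ in lengths 5 and 6. In large length exponentially many classes share the same lattice and the same monodromy group.
\end{abstract}
\maketitle

\section{Introduction and statement of results}
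An integer $n\times n$ matrix $M$ is \emph{exceptional} if it is upper unitriangular. We regard it as the Gram matrix of a basis $(e_i)_i$ of a lattice $(K,\bl{-}{-})$, with Serre automorphism $s=M^{-1}M^{\mathrm t}$. Two exceptional matrices are \emph{equivalent} if they are related by mutations and sign changes of the basis, that is, by the signed braid group.

Following \cite{TV}, $M$ is of \emph{surface type} if $s$ is unipotent and $\rk(s-1)\le2$. This holds for full exceptional collections on smooth projective surfaces. For $n\le4$ the second condition follows from the first, which is the Markov equation if $n=3$ and Bondal's pair of equations if $n=4$. The rank of $s-1$ is even and vanishes only for the identity matrix, which we exclude from now on.

An integer array $\arr{r_1&\cdots&r_n}{a_1&\cdots&a_n}$ will stand for the exceptional matrix $M$ with $M_{ij}=r_ia_j-r_ja_i$ for $i<j$. Its \emph{blowup} $M(m_1,\ldots,m_q)$ is obtained by putting the columns $\arr{0}{-m_j}$ in front. The surfaces $\PP^2$ and $\PP^1\times\PP^1$ give
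\[
\sP=\arr{1&1&1}{0&3&6},\qquad \sQ=\arr{1&1&1&1}{0&2&2&4}.
\]
The main theorem of de Thanhoffer de Volcsey and Van den Bergh \cite[Theorem A]{TV} says that a $4\times4$ matrix of surface type is equivalent to \emph{exactly one} of $\sQ$ and $\sP(m)$, $m\ge0$. They ask for an extension to higher rank.

By a \emph{family} we mean the set of blowups $M(m_1,\ldots,m_q)$ of a fixed array, where $m_1\ge\cdots\ge m_q$ and each $m_j$ runs through a given arithmetic progression. For $q=0$ this is a single matrix. Our main result is as follows (see \S\ref{sec:list}). Surface type is the case $t=2$.

\begin{maintheorem}\label{thA}
Given $n$ and $t\in\Z$, one can compute finitely many families of exceptional $n\times n$ matrices with $\rk(s-1)=2$ and $\tr s=n-2+t$, such that every matrix with these properties is equivalent to exactly one member of exactly one family. That member can be computed from the matrix. If $t\ne\pm2$ then each family is a single matrix.
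\end{maintheorem}

In small length we give the list explicitly (see \S\ref{sec:six}). Put
\begin{align*}
\sS_{19}&=\arr{1&1&1&1&1}{0&3&8&11&15},&
\sS_{11}&=\arr{1&1&2&3&2}{0&3&13&21&15},\\
\sS_{16}&=\arr{1&2&1&1&1}{0&4&4&8&12},&
\sR&=\arr{1&1&1&1&1&1}{0&3&6&9&12&15}.
\end{align*}

\begin{maintheorem}\label{thB}
A matrix of surface type with $n\le6$ is equivalent to exactly one of the following, where the parameters are nonnegative and weakly decreasing:
\begin{enumerate}
\item $\sP(m_1,\ldots,m_{n-3})$, or $\sQ(m_1,\ldots,m_{n-4})$ with all $m_j$ even;
\item for $n=5$: $\sS_{19}$, $\sS_{11}$, $\sS_{16}$;
\item for $n=6$: $\sS_{19}(m)$, \ $\sS_{11}(m)$ with $m\neq1$, \ $\sS_{16}(m)$ with $m\ne1,3$, \ and $\sR$.
\end{enumerate}
\end{maintheorem}

Both theorems rest on a description of the equivalence relation itself, which we state in terms of the modular group. For $v\in\Z^2$ let $\tau_v(z)=z-\det(v,z)v$, and write
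\[
G=\PSL_2(\Z)=\langle x,y\mid x^2=y^3=1\rangle,\qquad T=xy=\tau_{(1,0)},\qquad yx=\tau_{(0,1)}.
\]
A \emph{factorization} is a tuple $\Phi=(g_1,\ldots,g_n)$ in $G$ with $g_i$ conjugate to $T^{k_i}$, $k_i\ge1$. The $k_i$ are its \emph{weights}, and the $g_i$ generate its \emph{monodromy group}. Factorizations are \emph{equivalent} if they are related by simultaneous conjugation and by Hurwitz moves $(g_i,g_{i+1})\mapsto(g_ig_{i+1}g_i^{-1},g_i)$. The classification of our matrices is contained in that of factorizations (Lemma \ref{dictionary}).

Fix weights $k_1,\ldots,k_n$ and a word $w$ in $x,y$ without inverses. Let $\Sigma$ be an oriented sphere with holes, with boundary circles $C_0,\ldots,C_n$. Put black \emph{marks} ($x$) and white marks ($y$) on them so that, in the boundary orientation, $C_0$ spells $w$ and $C_i$ spells $(xy)^{k_i}$ for $i\ge1$. A black (white) \emph{star} is an interior point joined by two (three) \emph{legs} to marks of that colour. Legs are oriented towards the marks. A \emph{diagram} is a set of disjoint embedded stars which uses every mark. Suppose an arc in the complement of a diagram joins two different legs of one colour, both on their left or both on their right. The corresponding \emph{switch} cuts these legs and reconnects them along the two sides of the arc, so that they exchange their marks.

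\begin{maintheorem}\label{thC}
Let $g\in G$ and let $w$ be a cyclically reduced word conjugate to $g^{-1}$, with $y^{-1}$ written as $yy$. If $g=1$, fill in the hole $C_0$. The equivalence classes of factorizations with weights $k_1,\ldots,k_n$ (in any order) and product conjugate to $g$ correspond bijectively to the diagrams, modulo switches and orientation preserving homeomorphisms which preserve $C_0$ and the colours.
\end{maintheorem}

Up to homeomorphism there are only finitely many diagrams. The next theorem deals with all weights at once. We call $\Phi$ \emph{marked of degree $d$} if $g_1\cdots g_n=T^{-d}$. For marked factorizations we only allow conjugation by powers of $T$; this is no restriction if $d\neq0$. For a finite multiset $\kappa$ of positive integers, $\Bl_\kappa\Phi$ is obtained by putting the factors $T^k$, $k\in\kappa$, in front of $\Phi$. A \emph{presentation} of a marked factorization $\Psi$ is a pair $(\Phi;\kappa)$, with $\Phi$ marked of positive degree and taken up to equivalence, such that $\Psi\sim\Bl_\kappa\Phi$.

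\begin{maintheorem}\label{thD}
Every marked factorization which does not consist of powers of $T$ has a presentation. Two pairs present equivalent factorizations if and only if they are connected by the following relations.
\begin{enumerate}
\item \emph{Exchange:} $(\Phi;\kappa\cup\{k\})\leftrightarrow((T^k,\Phi);\kappa)$, where $k<\deg\Phi$.
\item \emph{Twist:} $((\Phi',\Phi'');\kappa)\leftrightarrow((T^{-k}\Phi'T^{k},\Phi'');\kappa)$, where $k\in\kappa$ and $\Phi',\Phi''$ are marked of positive degree.
\end{enumerate}
\end{maintheorem}

For $n\ge7$ we obtain the list as the outcome of a finite computation and have no closed formula for it. The following consequence of Theorem \ref{thD} shows that the usual invariants cannot provide one (see \S\ref{sec:many}).

\begin{mainprop}\label{prE}
For odd $n\ge7$ there are at least $\mathrm{Cat}(n-4)/(2n^2)$ pairwise inequivalent $n\times n$ matrices of surface type with isomorphic lattices $(K,\bl{-}{-})$, the same weights, and monodromy group $G$. Here $\mathrm{Cat}(j)=\frac1{j+1}\binom{2j}{j}$.
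\end{mainprop}

In higher rank, Perling \cite{Perling} and Kuznetsov \cite{Kuznetsov} reduce exceptional bases to those of $\PP^2$ or $\PP^1\times\PP^1$ when the intersection form has signature $(1,n-3)$ and the canonical class is characteristic. Krah \cite{Krah} proves uniqueness up to equivalence for the lattices of surfaces with $\chi(\mathcal O)=1$. We make none of these assumptions. The link with genus one fibrations is developed by Harder and Thompson \cite{HT}. For other results in rank 4 see \cite{FW,LO}.

Factorizations with all weights $1$ were classified by Moishezon and Livn\'e \cite{Moishezon} when the product is trivial, and by Degtyarev and Salepci \cite{DS} for $n=2$. For weights $1$ and any product, Orevkov \cite{Orevkov} finds a finite set meeting every class. Zhang \cite{Zhang} treats arbitrary factors with trivial product up to stabilization. Our diagrams are a variant of the pictures of combinatorial group theory and of the charts in \cite{Kamada,Orevkov}. Theorem \ref{thC} is in the spirit of the results of Culler \cite{Culler} and Magee and Puder \cite[\S5.2]{MP} on surfaces mapping to free groups. The examples in Proposition \ref{prE} are blowups of those built from trees by Degtyarev \cite{Degtyarev}, who separates the latter by their monodromy groups.

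\section{Preliminaries}
\subsection{From Gram matrices to factorizations}
The form $\{v,w\}=\bl vw-\bl wv$ on $K$ has radical $\ker(s-1)$. Call $e_i$ \emph{isolated} if it lies in this radical. A mutation involving an isolated element merely exchanges two basis vectors. So the number of isolated elements is an invariant, and deleting them does not affect the classification. They correspond to zero columns in an array. In this section we assume that there are none.

Write the entries of a factorization as $g_i=\tau_{u_i}^{k_i}$, where $u_i\in\Z^2$ is primitive and unique up to sign. Its \emph{Gram matrix} is the unitriangular matrix with entries $\sqrt{k_ik_j}\det(u_i,u_j)$ for $i<j$, defined up to sign changes. The factorization is \emph{normalized} if $k_i=Nm_i^2$ for positive integers $N,m_i$ such that the vectors $v_i=m_iu_i$ generate $\Z^2$. Then $N$ is the greatest common divisor of the weights.

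\begin{lemma}\label{dictionary}
Equivalent factorizations have equivalent Gram matrices. This gives a bijection between classes of normalized factorizations and classes of exceptional matrices with $\rk(s-1)=2$ and no isolated elements.
\end{lemma}
\begin{proof}
The map $e_i\mapsto\bar e_i=\sqrt{k_i}u_i$ from $K$ to $\mathbb R^2$ takes $\{-,-\}$ to $\det$. It takes the mutated pair $(e_{i+1}-M_{i,i+1}e_i,e_i)$ to $(g_i\bar e_{i+1},\bar e_i)$, so mutations correspond to Hurwitz moves. If $\rk(s-1)=2$, then $K/\ker(s-1)$ with the form $\{-,-\}$ is isomorphic to $(\Z^2,N\det)$ for a unique $N>0$, and the isomorphism is unique up to $\SL_2(\Z)$. The images $v_i$ of the $e_i$ define the inverse construction.
\end{proof}

The weights and the monodromy group of a matrix are by definition those of its normalized factorization.

\subsection{Degree and blowup}\label{sec:degree}
Let $t_i(v)=v-\{e_i,v\}e_i$. Then $t_1\cdots t_n(v)=v-\sum c_ie_i$ with $c_i=\{e_i,v\}-\sum_{j>i}M_{ij}c_j$. Thus $Mc=(M-M^{\mathrm t})v$, and $t_1\cdots t_n=s$. So $s$ acts on $\mathbb R^2$ as $\prod\tau_{u_i}^{k_i}\in\SL_2(\Z)$, and the number $t$ in Theorem \ref{thA} is the trace of this product.

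In particular $t=\pm2$ if and only if the factorization is conjugate to a marked one. For $\Phi$ marked of degree $d$ put
\[
E(\Phi)=d+\textstyle\sum_ik_i.
\]
This number is additive under concatenation and unchanged by $\Bl_\kappa$. The abelianization $\SL_2(\Z)\to\Z/12$ sends $\tau_{u_i}$ to $1$ and $-1$ to $6$. Hence $t=2$ if $E\equiv0$ and $t=-2$ if $E\equiv6$ modulo $12$.

Suppose that $\Phi$ has an integer Gram matrix $M$, with $t=2$ and $d\ne0$. Recall from \cite[\S3]{TV} the rank function, a surjection $r:K\to\Z$ with kernel $\ker(s-1)^2$. For $r(o)=1$ the \emph{degree} of $M$ is $\delta=-\bl{(s-1)o}{(s-1)o}=-\{o,so\}$. We have $(s-1)^2v=0$ exactly when $T^{-d}$ fixes $\bar v$. So the second coordinate of $\bar v$ is $c\,r(v)$ for a constant $c$, and $\delta=c^2d$. If $\Phi$ is normalized then $\delta=Nd$.

The new row in the Gram matrix of $(T^k,\Phi)$ is proportional to $(r(e_j))_j$. If its entries are integers it equals $(m\,r(e_j))_j$ with $m\in\Z$, so we get the numerical blowup of \cite[\S5]{TV}. As $r$ is unique up to sign, equivalent matrices of nonzero degree have equivalent iterated numerical blowups.

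An array is the Gram matrix of the factorization $(\tau_{(-a_i,r_i)})_i$, which need not be normalized, and the column $\arr0{-m}$ gives the factor $T^{m^2}$. For $\sP,\sQ,\sR,\sS_{19},\sS_{11},\sS_{16}$ one finds by multiplication that the product in $\SL_2(\Z)$ is $\tau_{(1,0)}^{-\delta}$, with $\delta=9,8,18,19,11,16$. So these matrices are of surface type and their blowups are the numerical ones.

\section{Diagrams and switches}
\subsection{Pictures and holonomy}
For the moment $w$ is any word without inverses, possibly empty, $C_0$ is not filled in, and $n\ge0$. We put $p=2$ for the colour black and $p=3$ for white.

A \emph{picture} is a diagram together with finitely many oriented, coloured, simple closed curves (\emph{loops}), all disjoint. Its \emph{edges} are the legs and loops, and its \emph{regions} are the components of its complement. The intervals between consecutive marks are \emph{gaps}; they have types $x|y$, $y|x$ and so on. A \emph{band} is an embedded arc in a region which ends on edges of one colour, twice on the left or twice on the right. A loop is \emph{empty} if it bounds a disc in $\Sigma$ which misses the rest of the picture.

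The \emph{moves} are isotopy relative to $\partial\Sigma$, oriented surgery along a band, and insertion or deletion of an empty loop. Surgery between different legs preserves the number of loops. Surgery between a loop and another edge lowers it by one, and its inverse is a surgery between an edge and itself.

A path which crosses an edge in the sense in which $\partial\Sigma$ crosses the legs records $x$ or $y$, according to the colour. In the other sense it records the inverse. As $x^2=y^3=1$, the resulting \emph{holonomy} in $G$ depends only on the homotopy class of the path. Put a base point on each $C_i$ where its word begins. A \emph{representation} is a homomorphism to $G$ from the fundamental groupoid on these base points which sends each $C_i$ to its word. The holonomy of a picture is a representation, and moves do not change it.

\begin{proposition}\label{core}
Every representation is the holonomy of a diagram. This diagram is unique up to isotopy and switches.
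\end{proposition}

\subsection{Removing loops}\label{sec:loops}
The sides of the legs are of four types: black or white, left or right. Consider a boundary component of a region which meets $\partial\Sigma$, but only in circles on which the colours alternate. It runs through one or more \emph{periods}, each consisting of two black sides, a gap $x|y$, two white sides and a gap $y|x$. Each of these six types occurs once in a period.

\begin{lemma}\label{spokes}
Let $R$ be a region with one boundary component $\ell$ which is a loop or an unmarked $C_0$, and with $r\ge1$ further boundary components, all periodic. Fix one of the six types. Call an embedded arc in $R$ from $\ell$ to a side or gap of this type a \emph{spoke}.
\begin{enumerate}
\item Any two spokes are connected by isotopies and by replacements of a spoke with a disjoint one ending on a different side or gap.
\item A band between two different legs is disjoint from some spoke.
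\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $r=1$ then $R$ is an annulus. By sliding along $\ell$, spokes ending on the same side or gap are isotopic, and the others can be made disjoint. If $r\ge2$, extend each of the two spokes to a system of $r$ disjoint spokes, one for each periodic component. The braid group acts transitively on such systems once these components are collapsed to points, and its generators change one spoke at a time. The end of a spoke can be moved around its component without affecting the others. So the two systems are connected by a chain in which neighbours share a spoke.

(2) We may assume that the band lies in $R$. If it joins different boundary components then it does not separate $R$. Otherwise its ends lie on two different sides of the same type in one component, and both arcs between them contain all six types.
\end{proof}

The \emph{inside} of a loop is the side which does not contain $C_0$. An innermost loop $\ell$ is either empty or surrounds a region as in Lemma \ref{spokes}. In the second case the bands from $\ell$ to legs inside it are the spokes of one type. In both cases $\ell$ can be removed by a move which takes place near $\ell$ and inside it. So every picture is related by moves to a diagram.

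\begin{lemma}\label{loops}
Two diagrams which are related by moves are related by isotopies and switches.
\end{lemma}
\begin{proof}
For a diagram $\Pi$ let $[\Pi]$ be its class under isotopies and switches. By induction on $m$ we extend $[-]$ to pictures with at most $m$ loops, so that it is invariant under moves between such pictures. Let $\Pi$ have $m\ge1$ loops, and call a move \emph{reducing} if it lowers this number. We put $[\Pi]=[\Pi_b]$, where $\Pi_b$ is the result of a reducing move $b$. We must show that this does not depend on $b$, and that it is invariant under surgery between different legs.

Suppose that $\Pi$ has an empty loop $\ell$. A reducing move involving $\ell$ deletes it, up to isotopy. All other reducing moves, and all surgeries between legs, commute with its deletion. So both claims follow by induction.

Otherwise let $\ell$ be an innermost loop. Let $b,c$ be disjoint reducing bands which do not join the same pair of edges. Then $c$ joins two different edges of $\Pi_b$, and vice versa, so that $[\Pi_b]=[\Pi_{bc}]=[\Pi_c]$. By Lemma \ref{spokes}(1) all spokes of $\ell$ therefore give the same class. Any other reducing band lies outside $\ell$ and can be compared with a spoke in the same way. Finally, if $b$ joins two different legs, choose a spoke $c$ disjoint from it. Then $[\Pi]=[\Pi_c]=[\Pi_{bc}]=[\Pi_b]$.
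\end{proof}

\subsection{One colour at a time}
\begin{lemma}\label{colour}
Fix a colour and an open set $U\subset\Sigma$ containing its marks.
\begin{enumerate}
\item A $1$-chain modulo $p$ in $U$ whose boundary is the sum of these marks is homologous in $U$ to a disjoint union of stars and loops.
\item Suppose that two pictures have the same part of the other colour, lying outside $U$, and that their parts of the given colour lie in $U$ and are homologous there modulo $p$. Then they are related by moves.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat the components of $U$ one at a time.

(1) The number of marks in a component is divisible by $p$. Join them in groups of $p$ to distinct centres by arbitrary paths. The result differs from the given chain by a cycle modulo $p$, whose class lifts to an integral one. Add closed curves representing this lift, and resolve all crossings according to the orientations.

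(2) We use a standard fact. Two compact oriented $1$-manifolds in an oriented surface which agree near the boundary, and whose difference is null-homologous, are related by isotopies, surgeries and insertions or deletions of empty loops. Indeed, they are level sets of maps to $S^1$ which are homotopic relative to the boundary of a compact subsurface, and a generic homotopy produces these moves.

Assume first that the component contains marks. The two pictures have the same number of centres in it, so after an isotopy they agree near the centres and the marks. Their difference is then $p$ times an integral homology class. Dragging one centre along a closed path changes the difference by $p$ times that path, so we may make the difference zero. In the complement of small discs around the centres it is then a combination of the boundaries of these discs. Rotating a disc by $2\pi/p$ changes the corresponding coefficient by $\pm1$. So we reduce to the fact above.

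Now assume that the component contains no marks. The first homology of a compact planar surface is generated by its boundary curves. Hence we can make the difference zero by inserting \emph{packets} of $p$ parallel, coherently oriented loops. It remains to see that a packet can be erased by moves. First remove the loops inside the packet. If nothing is left there, its loops can be deleted as empty loops. Otherwise the region just inside it is adjacent to a leg of its own colour. The packet then lies in a component of the complement of the other colour which contains marks, and the previous paragraph erases it. Finally undo the moves made inside.
\end{proof}

\subsection{Proof of Proposition \ref{core}}
Attach spaces $L_p=K(\Z/p,1)$, $p=2,3$, to the ends of an interval with midpoint $*$. The result $X$ is a $K(G,1)$, and $X\setminus\{*\}$ has two components $X_p\supset L_p$. We consider maps $f:\Sigma\to X$ with the following boundary values. A small interval around each mark runs from $*$ to $L_p$, once around the generator, and back; the rest of $\partial\Sigma$ goes to $*$. Since $X$ is aspherical, homotopy classes of such maps relative to $\partial\Sigma$ correspond bijectively to representations.

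Put $U_p=f^{-1}(X_p)$. The generator of $H^1(X,X\setminus L_p;\Z/p)$ pulls back to a class
\[
\xi_p\in H^1_c(U_p;\Z/p)\cong H_1(U_p,U_p\cap\partial\Sigma;\Z/p),
\]
whose boundary is the sum of the marks in $U_p$. A picture is \emph{adapted} to $f$ if its black part lies in $U_2$ and represents $\xi_2$, and its white part lies in $U_3$ and represents $\xi_3$. The sets $U_2,U_3$ are disjoint and $U_p\cap\partial\Sigma$ retracts onto the marks. So by Lemma \ref{colour} an adapted picture exists and is unique up to moves.

An adapted picture has the same holonomy as $f$. To see this, choose compact subsets of $U_2$ and $U_3$ containing the picture and the sets $f^{-1}(L_p)$. A path between base points can be cut, at points of $f^{-1}(*)$, into finitely many pieces each of which misses one of these compact sets. On a piece both holonomies lie in the same factor $\Z/p$ and are given by evaluating $\xi_p$. Together with \S\ref{sec:loops} this proves existence.

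Conversely, every picture is adapted to some $f$. Map thin neighbourhoods of its two parts to $L_2$ and $L_3$ by maps classifying the dual classes, and map the rest of $\Sigma$ to the interval.

Let $(f_u)_{u\in[0,1]}$ be a homotopy and let $\Pi$ be adapted to $f_{u_0}$. Then $\Pi$ already represents $\xi_p$ in a relatively compact open subset $V_p$ of $U_p$ containing $f_{u_0}^{-1}(L_p)$. For $u$ near $u_0$ we have $f_u^{-1}(L_p)\subset V_p\subset f_u^{-1}(X_p)$, and the class in $H^1_c(V_p;\Z/p)$ does not depend on $u$. So $\Pi$ is adapted to $f_u$. Thus the adapted picture, up to moves, is locally constant in $u$, hence constant. Uniqueness now follows from Lemma \ref{loops}.\qed

\subsection{Proof of Theorem \ref{thC}}
Assume $g\ne1$. A \emph{geometric basis} is a system of arcs from the base point of $C_0$ to $C_1,\ldots,C_n$, disjoint except at their origin. With a representation it yields a factorization with product $w^{-1}$, and all factorizations with this product and the given weights arise in this way. Geometric bases are permuted transitively by homeomorphisms, which act by Hurwitz moves. So we have a well defined map from classes of diagrams to classes of factorizations. It is surjective by Proposition \ref{core}.

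Suppose that two diagrams give equivalent factorizations. After a homeomorphism their holonomies are conjugate on $\pi_1(\Sigma)$. The two representations then differ at each base point by an element which centralizes the word spelled by that circle. In $G$ the centralizer of a nonempty cyclically reduced word, written without inverses, is generated by its shortest period. Rotating a circle through this period, by a homeomorphism supported in a collar, multiplies the holonomy of the paths ending there by that generator. So we can make the representations equal, and Proposition \ref{core} applies. If $g=1$ the same argument works with $C_n$ in the role of $C_0$.\qed

\begin{corollary}\label{decide}
For given weights and a given conjugacy class of the product there are finitely many classes of factorizations, and one can compute representatives. Equivalence of factorizations is decidable.
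\end{corollary}
\begin{proof}
A diagram, with or without a band, is a plane graph with a bounded number of edges. So diagrams and switches can be listed up to homeomorphism. To find the class of a factorization, enumerate the factorizations equivalent to it until a representative appears.
\end{proof}

\subsection{A bound for the weights}
\begin{lemma}\label{bound}
In Theorem \ref{thC} we have $\sum k_i\le6(n-1+|w|)$ whenever a diagram exists. If $\Phi$ is nonempty and marked of degree $d\ge0$ then $E(\Phi)\le6(n-1)$. For $d>0$ equality holds if and only if every region of its diagram has a single period.
\end{lemma}
\begin{proof}
Let there be $B$ black stars, $W$ white stars and $\rho$ regions. Collapse the circles $C_i$ to points. Euler's formula gives $\rho\ge1-n+B+2W$, with equality if $w$ is nonempty and the graph is connected. Every region has a gap which is not of type $x|y$, so $\rho\le\sum k_i+|w|$. As $2B,3W\ge\sum k_i$, the first claim follows. If $w=(xy)^d$ then $2B=3W=E$, and $E$ is also the total number of periods. So $1-n+7E/6\le\rho\le E$. If every region has one period then $\rho=E$ and the graph is connected.
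\end{proof}

In the case of equality, with $d>0$, we call $\Phi$ \emph{extremal}. The black stars then form a triangulation of the sphere, possibly with self-folded triangles, with vertices of degrees $d,k_1,\ldots,k_n$. No switch is possible. So extremal classes correspond bijectively to such triangulations with a distinguished vertex.

\section{Relations between numerical blowups}
\subsection{Contractible arcs}
Let $\Psi$ be nonempty and marked of degree $d\le0$. Take $w=(yyx)^{-d}$, keeping $C_0$ also when $d=0$, and fix a representation which gives $\Psi$. An embedded arc from $C_0$ to some $C_i$, $i\ge1$, determines a loop around $C_i$ once its origin is slid to the base point. The arc is \emph{contractible} if this loop has holonomy in $\langle T\rangle$. This does not depend on the sliding. Since the centralizer of $T^{k}$ is $\langle T\rangle$, an arc is contractible if and only if its ends can be slid so that it has trivial holonomy, ends in a gap $y|x$, and (for $d<0$) starts in a gap $x|y$.

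\begin{proposition}\label{arcs}
Consider the graph whose vertices are the isotopy classes of contractible arcs, two being adjacent if they can be made disjoint. This graph is nonempty and connected.
\end{proposition}
\begin{proof}
All diagrams below have the given holonomy. Every contractible arc is, up to isotopy, disjoint from such a diagram: put it in the position just described, cut $\Sigma$ along it, and apply Proposition \ref{core} to the resulting surface. By the uniqueness in that proposition it suffices to attach to each diagram a component of the graph, which contains the contractible arcs in this position disjoint from the diagram, and which is unchanged by switches.

If $d=0$ these arcs are the spokes from $C_0$ to the gaps $y|x$, and we are done by Lemma \ref{spokes}. So let $d<0$.

\emph{Step 1.} Let $\Delta$ be a subsurface cut off by an arc disjoint from the diagram, such that the marks on $\Delta\cap C_0$ spell $yy$. We claim that $\Delta$ contains a contractible arc. A white star ending on $\Delta\cap C_0$ has three legs, so one of them ends on some $C_i$, $i\ge1$. Following this star we get an arc in $\Delta$ from the gap $x|y$ of $C_0$ to a gap $y|x$ of $C_i$, with holonomy in $\langle y\rangle$. The Dehn twist along the outer boundary of $\Delta$ multiplies this holonomy by $y^{\pm2}$, so some power of it makes the holonomy trivial.

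\emph{Step 2.} Call an arc $a$ \emph{good} if it is contractible, or if it has both ends on $C_0$ and there is a contractible arc on each side of it. In both cases the contractible arcs disjoint from $a$ span a nonempty connected subgraph. Let $c(a)$ be the component containing it. If $a,a'$ are good and disjoint then $c(a)=c(a')$, as some contractible arc misses both. This is a parallel copy of $a$ in the first case, and an arc on the side of $a$ away from $a'$ in the second.

\emph{Step 3.} A black star is an arc, and we claim that it is good if it meets $C_0$. If it joins $C_0$ to another circle, one of its two parallel copies runs from a gap $x|y$ to a gap $y|x$ with trivial holonomy. So it is contractible. If both ends are on $C_0$, consider one of its sides. Either this side contains a black star of the previous kind, or an innermost black star on this side (possibly the given one) joins consecutive black marks of $C_0$, and Step 1 applies. By Step 2 all black stars $a$ meeting $C_0$ give the same component $c(a)$. We attach it to the diagram.

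\emph{Step 4.} We need only consider switches involving a black star $a$ which meets $C_0$. If the switch involves two stars, the new stars can be isotoped off the old ones, and Step 2 applies. Otherwise the band $b$ joins the two legs of $a$, and so it joins opposite sides of the arc $a$. As $\Sigma$ is planar, the ends of $a$ lie on different circles, and a regular neighbourhood $Z$ of $a\cup b$ is an annulus. If $d\le-2$ there is another black star meeting $C_0$, which the switch does not change. If $d=-1$, the frontier of $Z$ on the side of $C_0$ cuts off a subsurface $\Delta$ as in Step 1. A contractible arc in $\Delta$ misses both the old star and the new one.
\end{proof}

\subsection{Proof of Theorem \ref{thD}}
If $\Phi'$ is marked then $T^k$ commutes with its product. So Hurwitz moves give
\begin{equation}\label{slide}
(T^k,\Phi')\sim(\Phi',T^k)\sim(T^k,T^{-k}\Phi'T^k).
\end{equation}
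Hence exchanges and twists do not change the class which is presented.

Consider pairs $(\Phi;\kappa)$ modulo the two relations. Adjoining an element $k$ to $\kappa$ is well defined on these classes, and we denote it by ${}+k$. To each class of marked factorizations $\Psi$ not consisting of powers of $T$ we will attach a class $\pr(\Psi)$ of presentations of $\Psi$ such that
\begin{equation}\label{pr}
\pr(\Psi)=(\Psi;\emptyset)\ \text{ if }\deg\Psi>0,\qquad\qquad \pr(T^k,\Psi)=\pr(\Psi)+k.
\end{equation}
Then $\pr(\Bl_\kappa\Phi)=(\Phi;\kappa)$, which proves the theorem.

We use induction on the number of factors. In positive degree the first formula is the definition and the second is an exchange. Let $\deg\Psi\le0$. A geometric basis which starts with a contractible arc $\alpha$ gives $\Psi\sim(T^{k_\alpha},\Psi_\alpha)$. The class of $\Psi_\alpha$ depends only on $\alpha$, and every way of writing $\Psi$ in this form comes from such an arc. We put $\pr(\Psi)=\pr(\Psi_\alpha)+k_\alpha$ and must show that this does not depend on $\alpha$. By Proposition \ref{arcs} it suffices to compare disjoint arcs $\alpha,\beta$.

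If they end on different circles, they are the first two arcs of a geometric basis. Then $\Psi\sim(T^{k_\alpha},T^{k_\beta},\Psi')$, and by induction both give $\pr(\Psi')+k_\alpha+k_\beta$.

Suppose that they end on the same circle, of weight $k$. They divide $\Sigma$ into two parts. After possibly interchanging $\alpha$ and $\beta$, a choice of arcs in these parts gives geometric bases with factorizations $(T^k,\Psi',\Psi'')$ and $(\Psi',T^k,\Psi'')$, in which $T^k$ belongs to $\alpha$ and to $\beta$ respectively. The product of $\Psi'$ commutes with $T^k$, so $\Psi'$ and $\Psi''$ are marked. By \eqref{slide},
\[
\Psi_\alpha=(\Psi',\Psi''),\qquad\Psi_\beta=(T^{-k}\Psi'T^k,\Psi'').
\]
By induction Hurwitz moves bring $\Psi',\Psi''$ to the form $\Bl_{\kappa'}\Phi'$, $\Bl_{\kappa''}\Phi''$, where each of $\Phi',\Phi''$ is empty or of positive degree. Put $\kappa=\kappa'\cup\kappa''\cup\{k\}$. By \eqref{slide} and \eqref{pr} the two arcs give $((\Phi',\Phi'');\kappa)$ and $((T^{-k}\Phi'T^k,\Phi'');\kappa)$. These pairs are equal if $\Phi'$ or $\Phi''$ is empty, and otherwise they differ by a twist.\qed

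\section{The case of arbitrary rank}
\subsection{Proof of Theorem \ref{thA}}\label{sec:list}
We may assume that there are no isolated elements. By Lemma \ref{dictionary} we have to list normalized factorizations.

If $t\ne\pm2$, the reduction theory of binary quadratic forms gives a finite list of conjugacy classes for the product. The weights are bounded by Lemma \ref{bound}, and Corollary \ref{decide} applies.

Let $t=\pm2$. By Lemma \ref{bound} and Theorem \ref{thD} we have $0<E\le6(n-1)$, and $E$ determines $t$. Call a weight \emph{large} if it is at least $6n$. Without large weights there are finitely many possibilities for the weights and for $d$, and Corollary \ref{decide} applies again.

Suppose that there are $q\ge1$ large weights. Then $d<0$. The presentations have the form $(\Phi;\lambda\cup\kappa)$, where $\kappa$ consists of the large weights. Here $(\Phi;\lambda)$ runs through the set $S$ of pairs with $n-q$ weights in all, none of them large. This set is finite, computable and independent of $\kappa$.

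For each $\kappa$, Theorem \ref{thD} identifies the classes with the quotient of $S$ by an equivalence relation. Exchanges never involve $\kappa$, since $\deg\Phi<6n$. Hurwitz moves can conjugate a factorization by its product. So a twist depends only on $k$ modulo $\deg\Phi'<6n$. Moreover all twists are obtained by letting $\Phi',\Phi''$ run through representatives of their classes and conjugating $\Phi'$ by $T^j$, $0\le j<\deg\Phi'$. Thus the relation on $S$ is computable, and it depends only on $\kappa$ modulo $(6n)!$.

It remains to select the normalized classes. Here $N$ divides the weights of $\Phi$, so $N<6n$. Fix $N$, keep the pairs in $S$ all of whose weights are $N$ times a square, and write $\kappa=\{Nm_1^2,\ldots,Nm_q^2\}$ with $m_1\ge\cdots\ge m_q$. The vectors $v_i$ of $\Phi$ are not all parallel, because $\deg\Phi>0$. So they span a sublattice of finite index in $\Z^2$, and whether $\Bl_{\lambda\cup\kappa}\Phi$ is normalized with this $N$ depends only on the $m_j$ modulo that index. Let $L$ be a common multiple of $(6n)!$ and of these indices.

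For each $q$, each $N$ and each $q$-tuple of residues of the $m_j$ modulo $L$, choose one element of $S$ in each normalized class with the given $t$. Writing a vector $v_i=(a,r)$ as the column $\arr{r}{-Na}$, we obtain a family with parameters $Nm_j$. As the weights are invariants, every class occurs exactly once. The member equivalent to a given matrix is found by Corollary \ref{decide}.\qed

\subsection{Proof of Proposition \ref{prE}}\label{sec:many}
By Lemma \ref{bound} and Theorem \ref{thD} the bound $E\le6(n-1)$ holds for every nonempty marked factorization. Hence an extremal $\Phi$ is not equivalent to a concatenation of two nonempty marked ones. If in addition all elements of $\kappa$ are at least $\deg\Phi$, then no relation applies to $(\Phi;\kappa)$. So the class of $\Bl_\kappa\Phi$ determines the triangulation of $\Phi$.

Put $l=n-2$ and triangulate an $l$-gon by diagonals, with $c_i\ge1$ triangles at the $i$th vertex. Glue a self-folded triangle to each side. This identifies the vertices of the polygon, and gives a triangulation of the sphere with one vertex of degree $d=5l-6$ and $l$ vertices of degree $1$. It determines the triangulated polygon up to rotation. So we get at least $\mathrm{Cat}(l-2)/l$ extremal classes $\Phi$, with $E=6(l-1)\equiv0\bmod12$. Consecutive edges from $C_0$ to the vertices of degree $1$ are $c_i+2$ periods apart on $C_0$. Reading the holonomy along them gives $g_i=T^{a_i}(yx)T^{-a_i}$ with $a_{i+1}-a_i=c_i+2$. So $\Phi$ belongs to the array $M=\arr{1&\cdots&1}{a_1&\cdots&a_l}$.

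Let $m=d+1$. The vectors of $M(m,m)$ span a lattice which contains $(-a_1,1)$ and $(m,0)$ and is stable under $T^d$. This lattice is $\Z^2$, so the factorization is normalized with $N=1$. Hence the matrices $M(m,m)$ are pairwise inequivalent, and they have the same weights and the same degree $d-2m^2$. The monodromy group contains $T^d$ and $T^{m^2}$, hence $T$ and $yx$, and so it is $G$.

To compare the lattices, recall from \cite[\S3]{TV} the lattice $\Num(K)=\ker r/\Z z$, with form $(-,-)=-\bl{-}{-}$ and canonical class $\omega$, where $(\omega,\omega)=\delta$. Here $\bl{z}{-}=\bl{-}{z}=r$, as $K$ is unimodular. Take a basis vector $o$ of rank one and lift $\Num(K)$ to $\{v\in\ker r:\bl vo=0\}$. Then $K=\Z o\oplus\Num(K)\oplus\Z z$, with $\bl oo=1$ and $\bl ov=-(\omega,v)$. So $K$ is determined by $(\Num(K),\omega)$, the lattice $\Num(K)$ is unimodular, and $\omega$ is primitive because $N=1$.

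The two new basis vectors are orthogonal of square $-1$. If $e_1,\ldots,e_l$ are the old ones, then $e_2-e_1$ and $e_4-e_3$ are orthogonal of squares $c_1,c_3>0$. Thus $\Num(K)$ is odd and indefinite of rank $l$, and so it is determined by its signature. By a theorem of Wall \cite{Wall}, the orthogonal group of a unimodular lattice with at least two positive and two negative directions is transitive on primitive vectors of given square and type (characteristic or not). So at most $2l$ lattices $K$ occur, and the proposition follows.\qed

\section{The case of rank at most 6}\label{sec:six}
We now prove Theorem \ref{thB}. By Theorem \ref{thD} and \S\ref{sec:degree}, every matrix of surface type is equivalent to a numerical blowup of a matrix of positive degree without isolated elements. For $n\le6$ the normalized factorization of the latter has $E=12$ or $E=24$, by Lemma \ref{bound}. We treat these two cases and then show that the list has no repetitions.

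\subsection{The case $E=12$}
\begin{lemma}\label{split}
A marked factorization of positive degree which is not extremal is equivalent to a concatenation of two nonempty marked factorizations.
\end{lemma}
\begin{proof}
Each of its diagrams has a region $R$ with at least two periods. Choose the diagram, $R$, and a path from $R$ to $C_0$ crossing as few legs as possible. Suppose that the path crosses a leg. The side through which it leaves $R$ can be joined by a band in $R$ to another side of the same type. After the switch, the next region on the path has two sides of one type, and hence at least two periods. This contradicts the minimality.

So $R$ has a gap on $C_0$. Join it by an arc in $R$ to another gap of the same type. If that gap lies on $C_i$, $i\ge1$, the arc splits off a factor $T^{k_i}$. If it lies on $C_0$, the arc divides $\Sigma$ into two parts whose outer boundaries spell positive powers of $xy$.
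\end{proof}

By induction and Theorem \ref{thD}, every marked factorization is therefore equivalent to a blowup of a concatenation of extremal ones. If $E=12$ this concatenation has $3$ or $2+2$ factors. By Markov's theorem and \cite[Theorem A]{TV}, our matrix is a blowup of $\sP$ or $\sQ$.

The array $\sQ$ is the concatenation of $\arr{1&1}{0&2}$ and $\arr{1&1}{2&4}$, both marked of degree $4$. In a blowup of $\sQ$ with an odd parameter $m$, a twist shifts $a_1,a_2$ by $m^2$. This replaces $\sQ$ with a matrix of degree $8$ having an odd entry above the diagonal, which must be equivalent to $\sP(1)$. So we are left with the matrices in part (1) of Theorem \ref{thB}.

\subsection{The case $E=24$}
Here $n=5$ or $6$. Take a diagram and collapse the $C_i$ to points. Map these points to $\infty\in\PP^1$, the white legs onto $[-\infty,0]$, and the black legs onto $[1,\infty]$. A boundary component with $j$ periods runs $j$ times around the complementary disc. So each region can be mapped to this disc by a branched covering, modelled on a rational function with poles of these orders.

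By the Riemann existence theorem we get a rational function $J$ of degree $24$, with a pole of order $d$ at $\infty$ and further poles of orders $k_i$. The zeros of $J$ are triple and those of $J-1$ are double. So $J=g_2^3/(g_2^3-27g_3^2)$ for coprime binary forms $g_2,g_3$ of degrees $8,12$. These define an elliptic K3 surface with singular fibres $I_d,I_{k_1},\ldots,I_{k_n}$, whose monodromy is the given factorization. Members of a connected family with constant fibre types have equivalent monodromy.

\subsubsection*{Assume $N\ge2$}
The monodromy group lies in $\Gamma(N)$, so $J$ factors through a map $\varphi$ to the modular curve $X(N)$. Thus $N=4,3,2$ and $\deg\varphi=1,2,4$. Apart from $\infty$, the points over the cusps have ramification indices $m_i^2$. Note that $G$ permutes the cusps transitively, and acts on those of $X(2)$ as $S_3$.

For $N=4$ there is one class. For $N=3$ there are four cusps, and $n\le6$ forces $\varphi$ to ramify at $\infty$. So $\varphi$ is a quadratic polynomial whose finite critical value is not a cusp. For $N=2$, each of the two cusps other than $\varphi(\infty)$ has four simple preimages or one of index $4$. Since the $v_i$ generate $(\Z/2)^2$, at least two cusps have simple preimages different from $\infty$. As $n\le6$, in suitable coordinates the cusps are $0,1,\infty$ and $\varphi=cz^4/(z-1)$, with $1$ not a critical value.

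Each of these families is connected. So there is one class for each $N=4,3,2$, and by the table in \S\ref{sec:different} these are $\sS_{16}$, $\sR$ and $\sS_{16}(2)$.

\subsubsection*{Assume $N=1$}
We use the lattice method of Miranda and Persson \cite{MirP}. A torsion section of prime order $p$ would give a nonzero $z\in(\Z/p)^2$ with $\det(v_i,z)=0$ for all $i$, which is impossible. Hence the fibre components and the zero section span a primitive sublattice of $H^2$. Put $k_0=d$. The orthogonal complement $W$ has signature $(2,n-5)$ and discriminant form $\bigoplus_{i=0}^n(\Z/k_i,(k_i-1)/k_i)$. So a prime divides at most $n-3$ of $k_0,\ldots,k_n$. In particular four or six of them are odd.

Suppose that exactly four are odd. The weights are squares and $\sum_{i=0}^nk_i=24$, so the $n-3$ even $k_i$ are divisible by $4$. An even $2$-adic lattice whose rank is the length of its discriminant group is determined by its discriminant form, provided this group has no direct summand $\Z/2$ \cite[Theorem 1.9.1]{Nikulin}. So $W\otimes\Z_2\cong\bigoplus_{k_i\text{ even}}\langle k_i(k_i-1)\rangle$, and comparing determinants gives
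\[
\prod_{k_i\text{ even}}(1-k_i)\equiv\prod_{k_i\text{ odd}}k_i\pmod 8.
\]
Three of the odd $k_i$ are squares; let $c$ be the fourth. The right side is $c$, while the left side is $1-(24-3-c)\equiv c+4$. This is a contradiction.

Hence at least five weights are $1$ or $9$. The weights $1,1,1,9,9$ with $d=3$ are excluded by the prime $3$. In all other cases the weights include $1,1,1,1,1$ or $1,1,1,1,9$.

Let $n=5$, so that the factorization is extremal. Take the trivalent graph dual to the triangulation, and replace each loop around a face of size $1$ by a leaf. For five weights $1$ we get a trivalent plane tree with five leaves, which is unique. For the weights $1,1,1,1,9$ we get a cycle of length $c$ carrying $c$ trees, with four leaves in all. A tree with $j$ leaves adds $5j-2$ to the size of the face containing it. So $9=c+\sum(5j-2)$, which forces $c=3$, with two single leaves in that face. Again the graph is unique. The two classes are $\sS_{19}$ and $\sS_{11}$.

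Let $n=6$. The weights are those of $\sS_{19}(m)$, $1\le m\le4$, or of $\sS_{11}(m)$, $m=2,3$. The reducible fibres have the root types
\[
A_{17},\quad A_{14}+A_3,\quad A_9+A_8,\quad A_{15}+A_2,\quad A_8+A_6+A_3,\quad 2A_8+A_1.
\]
We apply a theorem of Shimada \cite[Corollary 1.5]{Shimada}. Fix a root type of rank less than $18$ with only summands of type $A$. Then the moduli space of elliptic K3 surfaces with this root type and no torsion sections is connected, except for $A_{11}+A_5+A_1$, $A_7+2A_5$, $2A_6+A_3+2A_1$, $A_6+2A_5+A_1$ and $3A_5+A_1$. So in our cases the surfaces are parametrized by a connected open subset of a period domain. Those with an additive fibre form a proper analytic subset, whose complement is still connected. In each case $d$ differs from all the weights, so the fibre at $\infty$ is recognized by its type.

Thus the weights determine the class. In particular
\[
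\sS_{11}(1)\sim\sS_{19}(3),\qquad\sS_{16}(1)\sim\sS_{19}(2),\qquad\sS_{16}(3)\sim\sS_{11}(2).
\]
It follows that every matrix of surface type with $n\le6$ is equivalent to one in the list.

\subsection{The listed matrices are inequivalent}\label{sec:different}
The number of vanishing parameters is the number of isolated elements, so we may assume that there are none. The vectors $(-a_i,r_i)$ of each array span $N\Z\times\Z$, and dividing their first coordinates by $N$ gives the normalized factorization. We find:
\[
\begin{array}{l|c|l|c}
\text{matrix}&N&\text{weights}&E\\\hline
\sP(m_1,\ldots),\ \text{some }m_j\notin3\Z&1&1,1,1,\ m_j^2&12\\
\sP(m_1,\ldots),\ \text{all }m_j\in3\Z&3&3,3,3,\ m_j^2/3&12\\
\sQ(m_1,\ldots),\ \text{all }m_j\in2\Z&2&2,2,2,2,\ m_j^2/2&12\\
\sS_{19}(m)&1&1,1,1,1,1,\ m^2&24\\
\sS_{11}(m)&1&1,1,1,1,9,\ m^2&24\\
\sS_{16}(m),\ m\text{ odd}&1&1,1,1,1,4,\ m^2&24\\
\sS_{16}(m),\ m\equiv2\bmod4&2&2,2,2,2,8,\ m^2/2&24\\
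\sS_{16}(m),\ m\equiv0\bmod4&4&4,4,4,4,4,\ m^2/4&24\\
\sR&3&3,3,3,3,3,3&24
\end{array}
\]
For $\sS_{19},\sS_{11},\sS_{16}$ themselves take $m=0$ and omit the last weight. Apart from the three coincidences above, which the list excludes, the weights and $E$ distinguish all these matrices. This proves Theorem \ref{thB}.\qed

\begin{thebibliography}{99}
\bibitem{Culler} M. Culler, \emph{Using surfaces to solve equations in free groups}, Topology \textbf{20} (1981), 133--145.
\bibitem{Degtyarev} A. Degtyarev, \emph{Hurwitz equivalence of braid monodromies and extremal elliptic surfaces}, arXiv:0911.0278.
\bibitem{DS} A. Degtyarev and N. Salepci, \emph{Products of pairs of Dehn twists and maximal real Lefschetz fibrations}, arXiv:1110.4093.
\bibitem{FW} Y.-W. Fan and J. P. Whang, \emph{Surfaces, braids, Stokes matrices, and points on spheres}, arXiv:2009.07104.
\bibitem{HT} A. Harder and A. Thompson, \emph{Pseudolattices, del Pezzo surfaces, and Lefschetz fibrations}, arXiv:1808.06345.
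\bibitem{Kamada} S. Kamada, \emph{Surfaces in $\mathbb R^4$ of braid index three are ribbon}, J. Knot Theory Ramifications \textbf{1} (1992), 137--160.
\bibitem{Krah} J. Krah, \emph{Mutations of numerically exceptional collections on surfaces}, arXiv:2211.07724.
\bibitem{Kuznetsov} A. Kuznetsov, \emph{Exceptional collections in surface-like categories}, arXiv:1703.07812.
\bibitem{LO} K. Loginov and D. Orlov, \emph{Non-commutative Fano varieties and three-dimensional minifolds}, arXiv:2609.39766.
\bibitem{MP} M. Magee and D. Puder, \emph{Matrix group integrals, surfaces, and mapping class groups I: $U(n)$}, arXiv:1802.04862.
\bibitem{MirP} R. Miranda and U. Persson, \emph{Configurations of $I_n$ fibers on elliptic K3 surfaces}, Math. Z. \textbf{201} (1989), 339--361.
\bibitem{Moishezon} B. Moishezon, \emph{Complex surfaces and connected sums of complex projective planes}, Lecture Notes in Math. 603, Springer, 1977.
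\bibitem{Nikulin} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.
\bibitem{Orevkov} S. Yu. Orevkov, \emph{On the Hurwitz action on quasipositive factorizations of 3-braids}, arXiv:1409.4726.
\bibitem{Perling} M. Perling, \emph{Combinatorial aspects of exceptional sequences on (rational) surfaces}, Math. Z. \textbf{288} (2018), 243--286.
\bibitem{Shimada} I. Shimada, \emph{Connected components of the moduli of elliptic K3 surfaces}, Michigan Math. J. \textbf{67} (2018), arXiv:1610.04706.
\bibitem{TV} L. de Thanhoffer de Volcsey and M. Van den Bergh, \emph{On an analogue of the Markov equation for exceptional collections of length 4}, arXiv preprint, July 2016.
\bibitem{Wall} C. T. C. Wall, \emph{On the orthogonal groups of unimodular quadratic forms}, Math. Ann. \textbf{147} (1962), 328--338.
\bibitem{Zhang} Y. Zhang, \emph{Classification of torus fibrations over $S^2$ up to fibre sum stabilisation}, arXiv:2304.09562.
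\end{thebibliography}
\end{document}
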